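\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ddef}[thm]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\im}{\mathfrak m}
\newcommand{\cc}{\mathcal C^{\bullet}_{\im}}
\newcommand{\lt}{\otimes^{\mathbf L}}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\fini}{\hfill$\Box$\medskip}

\begin{document}

\title[Generalized regularity over a local base ring]
{Generalized regularity over a local base ring}
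\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian standard graded ring whose base ring $R_0$ is local with residue field $k$. For finitely generated graded modules $M$ and $N$, we compute the generalized regularity of Chardin and Divaani-Aazar as
$$
\reg_R(M,N)=\reg (N)+\delta (R)-\delta (M),\qquad \delta (M):=\min_\mu\{\mu+\depth_{R_0}M_\mu\},
$$
provided $\reg_R(M,k)$ or $\reg_R(k,N)$ is finite. We show that all pairs have finite generalized regularity if and only if $R_0$ is regular and $\pd_{R_0}R_\mu<\mu$ for every $\mu\geq 1$. If $R_0$ is a discrete valuation ring, or if $R$ is a complete intersection, the formula holds whenever its left side is finite. This last statement fails for some $R$ over every base ring of depth at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian standard graded ring, $\im:=R_+$, and let $M$, $N$ be non zero finitely generated graded $R$-modules. Herzog's generalized local cohomology modules \cite{H} are $H^i_\im(M,N):=\varinjlim_n\Ext^i_R(M/\im^nM,N)$. Chardin and Divaani-Aazar \cite{CD} used them to define the generalized regularity
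$$
\reg_R(M,N):=\sup_i\{a_i(M,N)+i\},\qquad a_i(M,N):=\fin (H^i_\im(M,N)).
$$
For $M=R$ this is the Castelnuovo-Mumford regularity $\reg (N)$. Their main theorem \cite[2.15]{CD} states that, if $R_0$ is a field,
$$
(*)\qquad \reg_R(M,N)=\reg (N)-\indeg (M).
$$

Less is known when $(R_0,\im_0,k)$ is an arbitrary local ring. The same theorem gives $\reg_R(M,N)=\reg (N)+\reg_R(M,k)$ if the last term is finite, and bounds this term by $\reg_R(k,k)-\indeg (M)$, but does not compute it. The number $\reg_R(k,k)$ is shown to be finite when $R_0$ is regular and $R$ is either flat over $R_0$ or defined by equations of degree greater than $\dim R_0$ \cite[2.3, 2.5]{CD}. Its finiteness is characterized when $R_0$ is a discrete valuation ring \cite[2.10]{CD}. Later, Nguyen \cite{Ng} obtained versions of $(*)$ for complexes over a field. Wu and Yi \cite{WY} proved weighted and noncommutative versions, for locally finite algebras with semisimple degree zero part. These extensions do not cover base rings of positive dimension.

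In this paper we compute $\reg_R(M,N)$ over an arbitrary local base ring. The initial degree has to be replaced by
$$
\delta (M):=\min_\mu\{\mu+\depth_{R_0}M_\mu\}.
$$
In Section 2 we prove that, if $\reg_R(M,k)$ or $\reg_R(k,N)$ is finite, then
$$
(**)\qquad \reg_R(M,N)=\reg (N)+\delta (R)-\delta (M).
$$
Over a field this is $(*)$. At the other extreme, for $R=R_0$, it is Ischebeck's formula \cite{I} for the last non vanishing Ext module.

In Section 3 we settle the finiteness problem. We show that $\reg_R(M,N)$ is finite for all pairs if and only if $R_0$ is regular and $\pd_{R_0}R_\mu<\mu$ for $1\leq\mu\leq\dim R_0$. In this case
$$
\reg_R(M,N)=\reg (N)+\max_\mu\{\pd_{R_0}M_\mu-\mu\},
$$
and we locate cohomological degrees where the supremum is reached. In particular, $\reg_R(k,k)$ is either $\dim R_0$ or infinite. This dichotomy resembles the one of Avramov and Peeva \cite{AP} for the regularity of the residue field.

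One would like $(**)$ to hold as soon as its left side is finite. For singular base rings, the examples of Jorgensen and \c Sega \cite{JS} rule this out already with $R=R_0$. Sections 4 and 5 give the complete answer for regular base rings: the statement is true for all standard graded $R_0$-algebras if and only if $\dim R_0\leq 1$. It is also true for complete intersections, whatever the dimension of the base. Counterexamples exist over every base ring of depth at least two; we do not classify the singular base rings of depth at most one. Section 6 contains an application to the regularity of Ext modules.\medskip

From now on $(R_0,\im_0,k)$ is local, $k$ is viewed as an $R$-module in degree $0$, and $M$, $N$ are non zero finitely generated graded $R$-modules. We write $\indeg$ and $\fin$ for the infimum and the supremum of the degrees of non zero homogeneous elements, and $a_p(N):=\fin (H^p_\im(N))$. Depths and projective dimensions are taken over $R_0$, with $\depth 0=+\infty$ and $\pd 0=-\infty$. Results of \cite{CD} are numbered as in the arXiv version.

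\section{A formula for generalized regularity}

Complexes are graded, $H_i=H^{-i}$, and $[X]_\mu$ is the strand of $X$ of internal degree $\mu$. A complex is \emph{finite} if it is bounded and its homology is finitely generated. Such a complex has a minimal graded free resolution.

\begin{ddef}
For a complex $X$, set
$$
\sigma (X):=\sup_i\{\fin (H^i(X))+i\},\qquad \tau (X):=\sup_i\{i-\indeg (H_i(X))\}.
$$
\end{ddef}

If $X^\vee$ denotes the graded Matlis dual of $X$, then $\sigma (X^\vee)=\tau (X)$.

Let $F$ be a graded free resolution of $M$, and let $\cc$ be the \v Cech complex on generators of $\im$. By \cite[2.12, 2.13]{CD}, $H^i_\im(M,N)=H^i(\Hom_R(F,\cc (N)))$, and there is a spectral sequence
\begin{equation}\label{ss}
H^p_\im(\Ext^j_R(M,N))\ \Rightarrow\ H^{p+j}_\im(M,N).
\end{equation}
In particular $\reg_R(M,k)=\tau (M\lt_Rk)$.

Let $\pi$ be a system of generators of $\im_0$. Write $K_\bullet(\pi)$ and $K^\bullet(\pi)$ for the homological and the cohomological Koszul complexes over $R$. Depth sensitivity gives
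\begin{equation}\label{delta}
\tau (K^\bullet(\pi)\otimes_RM)=-\delta (M).
\end{equation}

The first lemma is a variant of \cite[5.1]{Ch}, the result on which \cite[2.15]{CD} relies.

\begin{lemma}\label{key}
Let $X$ and $Y$ be finite complexes with non zero homology. If $\im_0H(Y)=0$ and $\tau (X\lt_Rk)<\infty$, then
$$
\tau (X\lt_RY)=\tau (X\lt_Rk)+\tau (Y).
$$
\end{lemma}

{\it Proof.} Let $F$ be a minimal resolution of $X$. Set $\alpha_p:=p-\indeg (F_p)$ and $\beta_q:=q-\indeg (H_q(Y))$. The maxima of these numbers are $\alpha:=\tau (X\lt_Rk)$ and $\beta:=\tau (Y)$. In the spectral sequence
$$
E^1_{pq}=F_p\otimes_RH_q(Y)\ \Rightarrow\ H_{p+q}(X\lt_RY),
$$
one has $(E^1_{pq})_\mu=0$ unless $p+q-\mu\leq\alpha_p+\beta_q$. Hence $\tau (X\lt_RY)\leq\alpha+\beta$.

Take $p$ minimal with $\alpha_p=\alpha$, take $q$ maximal with $\beta_q=\beta$, and set $\mu:=p+q-\alpha-\beta$. Let $e$ be a basis element of $F_p$ of degree $p-\alpha$, and let $0\neq z\in H_q(Y)_{q-\beta}$. Since $\indeg (F_{p-1})\geq p-\alpha$ and $F$ is minimal, $de\in\im_0F_{p-1}$. Thus $d^1(e\otimes z)=0$. For $r\geq 2$ one has $\alpha_{p-r}+\beta_{q+r-1}\leq\alpha+\beta-2$, so that $(E^1_{p-r,q+r-1})_\mu=0$. Finally, all terms of total degree $p+q+1$ vanish in degree $\mu$. Therefore $e\otimes z$ survives, and $H_{p+q}(X\lt_RY)_\mu\neq 0$.\fini

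The next lemma extends to pairs of modules the description of regularity by Koszul homology (see \cite{BCV} and \cite{Ng}). Let $x$ be a system of linear forms generating $\im$, and set
$$
L:=(K_\bullet(\pi)\otimes_RK^\bullet(x)\otimes_RN)^\vee .
$$
This is a finite complex. Its homology is non zero and is killed by $\im_0$ and by $\im$.

\begin{lemma}\label{dual}
For every $M$, $\reg_R(M,N)=\tau (M\lt_RL)$. In particular, $\reg (N)=\tau (L)$.
\end{lemma}

{\it Proof.} Let $W$ be a complex, $\ell\in R_1$ and $c\in\im_0$. The long exact sequences of Koszul homology show that $\sigma (K^\bullet(\ell)\otimes W)\leq\sigma (W)$ and $\sigma (K_\bullet(c)\otimes W)\leq\sigma (W)$.

The first inequality is an equality if $H(W)$ is $\im$-torsion. Indeed, $H^i(K^\bullet(\ell)\otimes W)$ maps onto $(0:_{H^i(W)}\ell)$, which has the same end as $H^i(W)$. The second is an equality if the modules $H^i(W)$ are finitely generated. Indeed, $H^i(K_\bullet(c)\otimes W)$ contains $H^i(W)/cH^i(W)$, and Nakayama's lemma applies in each degree.

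Let $F$ be a minimal resolution of $M$ and $Z:=\Hom_R(F,N)$. The cohomology of $K^\bullet(x)\otimes Z$ is $\im$-torsion, so this complex is quasi-isomorphic to $K^\bullet(x)\otimes\cc (Z)$. It follows that
$$
\reg_R(M,N)=\sigma (\cc (Z))=\sigma (K^\bullet(x)\otimes Z)=\sigma (K_\bullet(\pi)\otimes K^\bullet(x)\otimes Z).
$$
By Matlis duality, the last complex is quasi-isomorphic to $\Hom_R(F,L^\vee)\simeq (F\otimes_RL)^\vee$.\fini

\begin{thm}\label{formula}
If $\reg_R(M,k)$ or $\reg_R(k,N)$ is finite, then
$$
\reg_R(M,N)=\reg (N)+\delta (R)-\delta (M).
$$
\end{thm}

{\it Proof.} Assume that $\reg_R(M,k)$ is finite. Apply Lemma \ref{key} with $X=M$, first with $Y=L$ and then with $Y=K^\bullet(\pi)$. By Lemma \ref{dual} and (\ref{delta}), this gives
$$
\reg_R(M,N)=\reg_R(M,k)+\reg (N),\qquad -\delta (M)=\reg_R(M,k)-\delta (R).
$$
The formula follows.

Assume now that $\reg_R(k,N)=\tau (L\lt_Rk)$ is finite. If $W$ is a complex with $\im_0$-torsion homology and $c\in\im_0$, the exact sequences
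$$
0\to H_{i+1}(W)/cH_{i+1}(W)\to H_i(K^\bullet(c)\otimes W)\to (0:_{H_i(W)}c)\to 0
$$
show that $\tau (K^\bullet(c)\otimes W)=\tau (W)$. Hence Lemma \ref{key}, with $X=L$ and $Y=K^\bullet(\pi)\otimes M$, gives
$$
\reg_R(M,N)=\tau (L\lt_R(K^\bullet(\pi)\otimes M))=\reg_R(k,N)-\delta (M).
$$
The case $M=R$ reads $\reg_R(k,N)=\reg (N)+\delta (R)$, and we are done.\fini

\section{Finiteness of generalized regularity}

For a complex $U$ of $R_0$-modules, set $\pd U:=\sup\{i\mid H_i(U\lt_{R_0}k)\neq 0\}$. By the K\"unneth formula, this number is additive on derived tensor products over $R_0$.

Let $F$ be a minimal resolution of a finite complex $X$. Set
$$
G^j:=[F\otimes_RR_0]_j,\qquad p_j:=\pd G^j=\sup\{i\mid \Tor^R_i(X,k)_j\neq 0\}.
$$
Then $G^j=0$ for $j\ll 0$, and $\tau (X\lt_Rk)=\sup_j\{p_j-j\}$.

The basis elements of degree at most $j$ generate a subcomplex of $F$. Hence, for a graded module $Y$ with $\indeg (Y)\geq 0$, the complex $[F\otimes_RY]_n$ has a finite increasing filtration whose successive quotients are the $G^j\otimes_{R_0}Y_{n-j}$ with $j\leq n$. For $Y=R$ this gives an exact sequence
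\begin{equation}\label{strand}
0\to U^n\to [F]_n\to G^n\to 0,
\end{equation}
where $U^n$ is filtered by the $G^j\otimes_{R_0}R_{n-j}$ with $j<n$.

\begin{lemma}\label{bound}
Assume that $\pd R_\mu<\mu$ for all $\mu\geq 1$. Let $X$ be a finite complex and $c$ an integer such that $\pd [X]_\mu\leq\mu+c$ for all $\mu$. Then $\tau (X\lt_Rk)\leq c$.
\end{lemma}

{\it Proof.} We prove that $p_n\leq n+c$ by induction on $n$. If this holds for all $j<n$, then $\pd U^n\leq\max_{j<n}\{p_j+\pd R_{n-j}\}\leq n+c-1$. By (\ref{strand}), $p_n\leq\max\{\pd [X]_n,\ \pd U^n+1\}\leq n+c$.\fini

\begin{thm}\label{finite}
The following are equivalent:

(i) $\reg_R(k,k)<\infty$,

(ii) $\reg_R(M,N)<\infty$ for all $M$ and $N$,

(iii) $R_0$ is regular and $\pd R_\mu<\mu$ for $1\leq\mu\leq\dim R_0$.

If these conditions hold, then for all $M$ and $N$:

1) $\reg_R(M,N)=\reg (N)+\max_\mu\{\pd M_\mu-\mu\}$. In particular, $\reg_R(k,k)=\dim R_0$.

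2) If $\mu$ realizes the maximum in 1) and $\reg (N)=a_p(N)+p$, then $\reg_R(M,N)=a_i(M,N)+i$ for $i:=p+\pd M_\mu$.
\end{thm}

{\it Proof.} Set $d:=\dim R_0$. When $R_0$ is regular, the Auslander-Buchsbaum formula gives
\begin{equation}\label{ab}
d-\delta (M)=\max_\mu\{\pd M_\mu-\mu\}.
\end{equation}

Assume (iii). Then $\pd R_\mu<\mu$ for all $\mu\geq 1$, and so $\delta (R)=d$. By Lemma \ref{bound}, $\reg_R(M,k)$ is finite for every $M$. Theorem \ref{formula} and (\ref{ab}) now give (ii) and 1). Clearly (ii) implies (i).

Assume (i). Since $\Tor^R_i(k,k)_0=\Tor^{R_0}_i(k,k)$, the ring $R_0$ is regular. Computing $\Tor^R(M,k)$ with a minimal resolution of $k$ shows that $\reg_R(M,k)\leq\reg_R(k,k)-\indeg (M)$. Thus Theorem \ref{formula} applies to every $M$. For $M=R/\im$ it gives
$$
0\leq\reg_R(R/\im,k)=\delta (R)-d\leq 0,
$$
so that $\delta (R)=d$ and $\reg_R(R/\im,k)=0$. We may assume that $\im\neq 0$. As $\Tor^R_i(\im,k)\simeq\Tor^R_{i+1}(R/\im,k)$ for $i\geq 0$, one has $\reg_R(\im,k)\leq -1$. On the other hand, Theorem \ref{formula} and (\ref{ab}) give
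$$
\reg_R(\im,k)=\max_{\mu\geq 1}\{\pd R_\mu-\mu\}.
$$
This proves (iii).

We now prove 2). Set $c:=\pd M_\mu-\mu$, and let $P$ be a minimal free $R_0$-resolution of $M_\mu$. Let $X$ be the cone of the natural map $P\otimes_{R_0}R(-\mu)\to M$. One has $[X]_j=M_j$ for $j<\mu$, the complex $[X]_\mu$ is exact, and for $j>\mu$
$$
\pd [X]_j\leq\max\{\pd M_j,\ \pd M_\mu+\pd R_{j-\mu}+1\}\leq j+c.
$$
By Lemma \ref{bound}, a minimal resolution $F$ of $X$ satisfies $\indeg (F_j)\geq j-c$ for all $j$. The spectral sequence with first terms $\Hom_R(F_j,H^l_\im(N))$ then shows that $\sigma (\Hom_R(F,\cc (N)))\leq\reg (N)+c$.

Set $\nu:=a_p(N)-\mu$, so that $i+\nu=\reg (N)+c$. There is an exact sequence
$$
H^i_\im(M,N)_\nu\to H^i(\Hom_{R_0}(P,[\cc (N)]_{a_p(N)}))\to H^{i+1}(\Hom_R(F,\cc (N)))_\nu=0.
$$
The complex $[\cc (N)]_{a_p(N)}$ has no cohomology in degrees greater than $p$. Hence the middle term is $\Ext^{\pd M_\mu}_{R_0}(M_\mu,H^p_\im(N)_{a_p(N)})$. The $R_0$-module $H^p_\im(N)_{a_p(N)}$ is non zero and finitely generated, so this term is non zero by Nakayama's lemma. Therefore $H^i_\im(M,N)_\nu\neq 0$.\fini

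\begin{remark}\rm
i) The hypotheses of \cite[2.3]{CD} and \cite[2.5 (2)]{CD} each force $R_1,\ldots,R_{\dim R_0}$ to be free, which is stronger than (iii). For example, if $R_0$ is regular of dimension two, (iii) says that $R_1$ is free and $\depth R_2>0$. It holds for $R_0[X]/(sX^2)$ with $0\neq s\in\im_0$, and fails for $R_0[X]/\im_0X^2R_0[X]$.

ii) Generalized local cohomology commutes with localization at primes of $R_0$. So if $R_0$ is any Noetherian ring of finite dimension, $\reg_R(M,N)$ is finite for all pairs if and only if $R_0$ is regular and $\pd R_\mu<\mu$ for all $\mu\geq 1$. Its value is then the maximum of the local values given by 1).
\end{remark}

\section{Discrete valuation rings and complete intersections}

\begin{ddef}
The ring $R$ has property $(\mathrm F)$ if $(**)$ holds for all $M$ and $N$ such that $\reg_R(M,N)<\infty$.
\end{ddef}

The rings of Theorem \ref{finite} have this property. Over a discrete valuation ring it always holds, for a reason similar to the theorem of Huneke and Wiegand \cite{HW} on the vanishing of Tor over hypersurfaces.

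\begin{thm}\label{dvr}
Assume that $R_0$ is a discrete valuation ring. The following are equivalent:

(i) $\reg_R(M,N)<\infty$,

(ii) $\reg_R(M,k)<\infty$ or $\reg_R(k,N)<\infty$.

Hence $R$ has property $(\mathrm F)$. Explicitly, with $e:=\indeg (M)$, either $\reg_R(M,N)$ is infinite or
$$
\reg_R(M,N)=\reg (N)-e+\pd M_e.
$$
\end{thm}

{\it Proof.} One has $\delta (R)=1$ and $\delta (M)=e+\depth M_e$. By Theorem \ref{formula}, it only remains to prove that (i) implies (ii). By Theorem \ref{finite} we may assume that $\pd R_1=1$. Suppose that (ii) fails. By Lemma \ref{dual}, $\tau (M\lt_Rk)=\tau (L\lt_Rk)=\infty$, and we have to show that $\tau (M\lt_RL)=\infty$.

Let $Z$ be $M$ or $L$, with minimal resolution $F$. Since $i-\indeg (F_i)$ is unbounded above, there is an $i$ such that $H_j(Z)=0$ for $j>i$ and $\indeg (F_{i+1})\leq\indeg (F_i)<\infty$. The truncation $F_{\geq i}$ is a minimal resolution of $Z':=\coker (F_{i+1}\to F_i)$. Its strand of lowest degree is a minimal $R_0$-resolution of positive length. So the lowest component of $Z'$ is not free over $R_0$. Moreover $F_{<i}$ is a bounded complex of finite free modules. Therefore, for any finite complex $W$, $\tau (Z\lt_RW)$ is infinite if and only if $\tau (Z'\lt_RW)$ is.

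After shifting degrees, it thus suffices to prove that $\tau (X\lt_RY)=\infty$ whenever $X$ and $Y$ are finitely generated modules of initial degree $0$ with $\pd X_0=\pd Y_0=1$.

We use the notation of Section 3 for a minimal resolution $F$ of $X$, and claim that $p_n=2n+1$ for all $n\geq 0$. This is true for $n=0$. Let $n\geq 1$, and assume the claim for $j<n$. The quotient $G^{n-1}\otimes R_1$ of $U^n$ has projective dimension $2n$. The other pieces of its filtration have projective dimension at most $2n-2$. Hence $\pd U^n=2n$. As $\pd [F]_n=\pd X_n\leq 1$, the sequence (\ref{strand}) gives $p_n=2n+1$.

Now the quotient $G^n\otimes Y_0$ of $[F\otimes_RY]_n$ has projective dimension $2n+2$, while the other pieces have projective dimension at most $2n$. So $\pd [F\otimes_RY]_n=2n+2$. Since $\pd k=1$, it follows that $\Tor^R_i(X,Y)_n\neq 0$ for some $i\geq 2n+1$. Thus $\tau (X\lt_RY)\geq n+1$ for every $n$.\fini

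For $R=R_0$, the next two results reduce to familiar facts on Ext over local complete intersections (see \cite{AY}). The proof uses the usual change of rings sequence.

\begin{pro}\label{deform}
Let $S$ be a Noetherian standard graded ring with local base ring, and let $f\in S$ be a homogeneous non zero divisor which is not a unit. If $S$ has property $(\mathrm F)$, so does $R:=S/(f)$.
\end{pro}

{\it Proof.} Let $e:=\deg f$, and assume that $r:=\reg_R(M,N)$ is finite. Write $H^i_R$ and $H^i_S$ for $H^i_\im(M,N)$ computed over $R$ and over $S$. The complex $M\lt_SR$ has homology $M$ in degree $0$ and $M(-e)$ in degree $1$. This gives an exact sequence
$$
(H^{i-2}_R)_{\mu+e}\to (H^i_R)_\mu\to (H^i_S)_\mu\to (H^{i-1}_R)_{\mu+e}\to (H^{i+1}_R)_\mu .
$$
Hence $\reg_S(M,N)\leq r+\max\{0,1-e\}$. We show that equality holds.

If $e\leq 1$, choose $i$ and $\mu$ such that $(H^{i-1}_R)_{\mu+e}\neq 0$ and $i-1+\mu+e=r$. The last term vanishes because $i+1+\mu>r$. So $(H^i_S)_\mu\neq 0$, with $i+\mu=r+1-e$.

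If $e\geq 2$, choose $i$ minimal such that $(H^i_R)_\mu\neq 0$ for $\mu:=r-i$. The first term vanishes, by the minimality of $i$ if $e=2$, and by the definition of $r$ if $e>2$. So $(H^i_S)_\mu\neq 0$, with $i+\mu=r$.

Finally, Theorem \ref{formula} gives $\delta (S)-\delta (R)=\reg_S(R,k)=\max\{0,1-e\}$. The numbers $\reg (N)$, $\delta (M)$ and $\delta (R)$ are the same over $R$ and over $S$. Hence $(**)$ over $S$ implies $(**)$ over $R$.\fini

\begin{cor}\label{ci}
Assume that $R$ is a complete intersection, that is, the quotient of a polynomial ring over a regular local ring by a homogeneous regular sequence (elements of degree $0$ are allowed). Then $R$ has property $(\mathrm F)$.
\end{cor}

\section{Base rings of depth at least two}

\begin{thm}\label{counter}
Let $R_0$ be a Noetherian local ring with $\depth R_0\geq 2$. For every integer $m$, there exist a Noetherian standard graded ring $R$ with base ring $R_0$, and modules $M$ and $N$, such that
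$$
\reg (N)+\delta (R)-\delta (M)+m\ \leq\ \reg_R(M,N)\ <\ \infty .
$$
If $k$ is not algebraic over a finite field, $R$ and $M$ can be chosen independently of $m$.
\end{thm}

The matrices in (\ref{matrices}) below are modelled on those of Gasharov and Peeva \cite{GP}. The idea of making one of them singular on a test module is due to Jorgensen and \c Sega \cite{JS}. Here the entries are Koszul cycles, which allows the base ring to be regular. A further construction removes the need for a unit of infinite order.

Fix a regular sequence $s,t$ in $\im_0$, and set $h:=s-t$. For an $R_0$-module $Q$, let $\overline Q:=Q/(s,t)Q$. Let $K(Q)$ be the Koszul complex of $Q$ on $s,t$, with exterior variables $\xi,\eta$ such that $\partial\xi=s$ and $\partial\eta=t$.

Call a sequence $(A_n)_{n\geq 0}$ of $2\times 2$ matrices \emph{admissible} over $R$ if the entries are cycles in $K_1(R_1)$ and $A_{n+1}A_n=0$ in the algebra $K(R)$ for all $n$. Such a sequence defines a complex of finite graded free $R$-modules
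$$
T:=\bigoplus_{n\geq 0}K(R)^2z^n,\qquad d(az^n):=(\partial a)z^n+(A_na)z^{n+1}.
$$
Here $K_j(R)^2z^n$ has cohomological degree $2n-j$, and $z$ has internal degree $-1$. One has $d^2=0$ because $\partial(A_na)=-A_n\partial a$.

Let $Q$ be a finitely generated graded $R$-module with $\indeg (Q)\geq 0$. Let $0\to V\to N_1\to Q_1\to 0$ be an exact sequence of finitely generated $R_0$-modules. We define a graded $R$-module
$$
N:=N_1\oplus Q_2\oplus Q_3\oplus\cdots
$$
by letting $\im$ act on $N_1$ through $Q_1$. It is an extension of $Q_{\geq 1}$ by $V(-1)$. Let $\theta:H_1(K(Q_1))\to\overline V$ be the connecting map, and define
$$
\Theta_n:\overline{Q_0}^{\,2}\to\overline V^{\,2},\qquad a\mapsto\theta(A_na).
$$

\begin{lemma}\label{test}
Assume that $Q_0$ and $V$ are free, and that $H^i(T\otimes Q)=0$ for $i\geq 0$. Then for $n\geq 0$,
$$
H^{2n+1}(T\otimes N)\simeq\ker\Theta_n,\qquad H^{2n+2}(T\otimes N)\simeq\coker\Theta_n,
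$$
and both modules are concentrated in degree $-n$.
\end{lemma}

{\it Proof.} The entries of $A_n$ act as zero on $K(Q/Q_{\geq 1})$ and on $K(V)$. So the cohomology of $T\otimes Q/Q_{\geq 1}$ consists of the modules $\overline{Q_0}^{\,2}z^n$ in degrees $2n$, and similarly for $T\otimes V(-1)$. It follows that, for $n\geq 0$, $H^{2n+2}(T\otimes Q_{\geq 1})=0$, and that $a\mapsto (A_na)z^{n+1}$ identifies $\overline{Q_0}^{\,2}$ with $H^{2n+1}(T\otimes Q_{\geq 1})$.

Lift $A_na$ to $b\in K_1(N_1)^2$. As $N_2=Q_2$, one has $A_{n+1}b=A_{n+1}A_na=0$. Hence $d(bz^{n+1})=(\partial b)z^{n+1}$. So the connecting map $H^{2n+1}(T\otimes Q_{\geq 1})\to H^{2n+2}(T\otimes V(-1))$ is $\Theta_n$, and the long exact sequence gives the result.\fini

For a unit $\alpha\in R_0$, consider the ring
$$
B:=R_0[x,y,u,v]/(sx,\ ty,\ hu,\ hv,\ (y-\alpha x)u,\ (y-x)v,\ uv)
$$
and the cycles $e_1:=x\xi$, $e_2:=y\eta$, $e_3:=u(\xi-\eta)$, $e_4:=v(\xi-\eta)$. They satisfy
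$$
e_2e_3=\alpha e_1e_3,\qquad e_2e_4=e_1e_4,\qquad e_3e_4=0.
$$
These relations and anticommutativity show that the following sequence is admissible over $B$:
\begin{equation}\label{matrices}
A_n:=\begin{pmatrix}e_1&e_4\\ \alpha^ne_3&e_2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{exact}
The complex $T$ attached to (\ref{matrices}) satisfies $H^i(T)=H_i(\Hom_B(T,B))=0$ for $i\geq 0$.
\end{lemma}

{\it Proof.} Filter $B$ by the powers of $(u,v)$. This filtration is finite in each degree. Its quotients are direct sums of shifts of the modules
$$
C:=R_0[x,y]/(sx,ty),\qquad C/(h,\,y-\beta x)\simeq (R_0/(h))[x]/(sx)\quad(\beta=\alpha\text{ or }1).
$$
Let $Q$ be one of these modules. Since $s,t$ is a regular sequence,
$$
(0:_Qs)=xQ,\quad (0:_Qx)=sQ,\quad (0:_Qt)=yQ,\quad (0:_Qy)=tQ.
$$
The matrix $A_n$ acts on $K(Q)^2$ as $\diag(e_1,e_2)$, so $T\otimes Q$ is a direct sum of two complexes. The first is the tensor product of the Koszul complex on $t$, placed in cohomological degrees $-1$ and $0$, with the complex
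$$
Q\xrightarrow{\,s\,}Q\xrightarrow{\,x\,}Q\xrightarrow{\,s\,}\cdots
$$
starting in degree $-1$. The second is obtained by exchanging $(s,x)$ and $(t,y)$. Hence $H^i(T\otimes Q)=0$ for $i\geq 0$. Reversing the arrows gives $H_i(\Hom_B(T,Q))=0$ for $i\geq 0$. The lemma follows.\fini

We shall need extensions with a prescribed connecting map. Note that
$$
B_1=(R_0/(s))x\oplus (R_0/(t))y\oplus (R_0/(h))u\oplus (R_0/(h))v.
$$
Let $P$ and $V$ be finite free $R_0$-modules, and let $\theta_1,\ldots,\theta_4:P\to V$ be linear maps. Consider the quotient of $V\oplus P\tilde x\oplus P\tilde y\oplus P\tilde u\oplus P\tilde v$ by the relations
\begin{equation}\label{extension}
sa\tilde x=\theta_1(a),\quad ta\tilde y=\theta_2(a),\quad ha\tilde u=\theta_3(a),\quad ha\tilde v=\theta_4(a)\qquad (a\in P).
\end{equation}
As $s$, $t$ and $h$ are non zero divisors, it is an extension of $B_1\otimes P$ by $V$. The cycle $e_ia$ has an evident lift $\tilde e_i(a)$, and $\partial\tilde e_i(a)=\theta_i(a)$. Thus $\theta(e_ia)$ is the class of $\theta_i(a)$.\medskip

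{\it Proof of Theorem \ref{counter}.} Fix $q\geq 1$. We shall construct a ring $R$, equal to $B$ or to a trivial extension of $B$, an admissible sequence over $R$ with complex $T$, and data as in Lemma \ref{test}, such that:

(a) $H_i(\Hom_R(T,R))=0$ for $i\geq 0$,

(b) $Q$ is a finite direct sum of copies of $B$ as a $B$-module,

(c) $\Theta_n$ is bijective for $n\neq q$, and $\Theta_q$ is not surjective.

Let us first see that this suffices. By (a), $\Hom_R(T^{\geq 0},R)$ is a free resolution of a module $M$, generated in degrees $0$ and $1$. For $i\geq 1$ one has $\Ext^i_R(M,N)=H^i(T\otimes N)$. By (c) and Lemma \ref{test}, these modules vanish for $i\neq 2q+1,2q+2$. The two remaining ones are concentrated in degree $-q$, and $\Ext^{2q+2}_R(M,N)\neq 0$.

The spectral sequence (\ref{ss}) has only finitely many non zero terms, so $\reg_R(M,N)<\infty$. Up to radical, $\im$ is generated by $x,y,u,v$, and so $H^{2q+3}_\im(\Hom_R(M,N))=0$. Hence the term $H^0_\im(\Ext^{2q+2}_R(M,N))$ survives in (\ref{ss}). This gives
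$$
\reg_R(M,N)\geq (2q+2)-q=q+2.
$$
On the other hand, $\reg (N)$ can be computed over $B$, and (b) gives $\reg (N)\leq\max\{1,\reg (B_+)\}$. Also $\delta (R)\leq\depth R_0$ and $\delta (M)\geq 0$. These bounds do not depend on $q$, so it is enough to take $q$ large.\medskip

{\it Case 1: $k$ is not algebraic over a finite field.} Choose $\alpha$ whose residue class has infinite order in $k^\times$. Take $R=Q=B$ and the sequence (\ref{matrices}). Use the extension (\ref{extension}) with $P=V=R_0$ and $(\theta_1,\ldots,\theta_4)=(1,1,\alpha^{-q},1)$. Then
$$
\Theta_n=\begin{pmatrix}1&1\\ \alpha^{n-q}&1\end{pmatrix}.
$$
Its determinant is a unit for $n\neq q$ and is zero for $n=q$. Together with Lemma \ref{exact}, this gives (a), (b) and (c). Here $R$ and $M$ do not depend on $q$.\medskip

{\it Case 2: $k$ is arbitrary.} Take $\alpha=1$. Then (\ref{matrices}) is a constant matrix $A$, and we denote its complex by $T_A$.

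We first construct the ring. Let $U:=R_0[\epsilon]/(\epsilon^{q+2})$ and $P:=U\oplus U$. Define endomorphisms of $P$ by
$$
\theta_1(a,b):=(\epsilon a,b),\quad \theta_2(a,b):=(a,0),\quad \theta_3(a,b):=(b,0),\quad \theta_4(a,b):=(0,a).
$$
Let $J$ be the $B$-module attached, as before Lemma \ref{test}, to $B\otimes P$ and to the extension (\ref{extension}) with $V=P$. It is generated in degree $1$. So the trivial extension $R:=B\ltimes J$ is standard graded with base ring $R_0$.

We claim that $H_i(\Hom_B(T_A,J))=0$ for $i\geq 0$. For any $B$-module $W$, the complex $T_A\otimes W$ agrees in degrees at least $-1$ with the $2$-periodic complex $(K(W)^2,\partial+A)$. By the self-duality of the Koszul complex, $\Hom_B(T_A,W)$ agrees in the same range, up to signs and shifts, with $(K(W)^2,\partial-A^\tr)$. By Lemma \ref{exact}, the latter is exact for $W=B\otimes P$. We may therefore apply Lemma \ref{test} to the constant admissible sequence $-A^\tr$. Up to sign, its maps $\Theta_n$ are induced by
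$$
\begin{pmatrix}\theta_1&\theta_3\\ \theta_4&\theta_2\end{pmatrix}:\ ((a,b),(a',b'))\longmapsto ((\epsilon a+b',b),(a',a)),
$$
which is bijective. So $(K(J)^2,\partial-A^\tr)$ is exact, as claimed.

Next we construct the sequence. For $n\geq 0$, set $g_n:=(\epsilon^n,0)\in P$ and
$$
\phi_n:=\begin{pmatrix}-\tilde e_3(g_{n+1})&\tilde e_1(g_n)-\tilde e_2(g_{n+1})\\ 0&\tilde e_3(g_n)\end{pmatrix},\qquad
E:=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
The entries of $\phi_n$ are cycles in $K_1(J_1)$, because $\theta_3(g_n)=0$ and $\theta_1(g_n)=\theta_2(g_{n+1})$. The image of $\phi_n$ under $J_1\to B_1\otimes P$ is $AEg_n-EAg_{n+1}$. Set $A'_n:=A+\phi_n$. Since $A^2=0$, $J^2=0$ and $J_2=B_2\otimes P$,
$$
A'_{n+1}A'_n=A\phi_n+\phi_{n+1}A=-AEAg_{n+1}+AEAg_{n+1}=0.
$$
So $(A'_n)$ is admissible over $R$. Let $T$ be its complex. The matrix $A'_n$ acts as $A$ on both ends of the sequence $0\to J\to R\to B\to 0$. Hence (a) follows from the claim and Lemma \ref{exact}.

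Finally we construct the test module. Choose an $R_0$-linear form $\lambda$ on $P$ such that $\lambda_n:=\lambda(g_n)$ equals $1$ for $n=q+1$ and $0$ otherwise. Let $Q:=B[\omega]/(\omega^2)$, with $\deg\omega=0$. It is an $R$-algebra by means of the map $J\to B_+\otimes P\to B\omega$ induced by $\lambda$. Condition (b) is clear. The matrix $A'_n$ acts on $K(Q)^2$ as
$$
A+(\lambda_nAE-\lambda_{n+1}EA)\omega .
$$
It acts as $A$ on $B\omega$ and on $Q/B\omega$. So $H^i(T\otimes Q)=0$ for $i\geq 0$, by Lemma \ref{exact}.

The entries of $A$ are $e_1,\ldots,e_4$. Hence (\ref{extension}), with $Q_0$ in place of $P$ and with $V=R_0\oplus R_0$, provides an extension of $Q_1$ whose connecting map satisfies, entry by entry,
$$
\theta(A)=(I,0),\qquad \theta(A\omega)=(E^\tr,I).
$$
For $a,b\in\overline{R_0}^{\,2}$, put $b':=b+(\lambda_n-\lambda_{n+1})Ea$. Then
$$
\Theta_n(a+b\omega)=\bigl(a+\lambda_{n+1}(E^\tr E-EE^\tr)a+E^\tr b',\ b'\bigr).
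$$
Thus $\Theta_n$ has the same kernel and cokernel, up to isomorphism, as
$$
I+\lambda_{n+1}(E^\tr E-EE^\tr)=\diag(1-\lambda_{n+1},\,1+\lambda_{n+1}).
$$
This is the identity for $n\neq q$, and it is not surjective for $n=q$. This proves (c).\fini

\begin{cor}
Let $R_0$ be a regular local ring. Every Noetherian standard graded ring with base ring $R_0$ has property $(\mathrm F)$ if and only if $\dim R_0\leq 1$.
\end{cor}

{\it Proof.} Combine Theorems \ref{finite}, \ref{dvr} and \ref{counter}.\fini

\section{Regularity of Ext modules}

For a polynomial ring over a field, the following result is \cite[4.6 (1)]{CD}. See \cite{Ng} for other algebras over a field.

\begin{thm}
Assume that $\dim (M\otimes_RN\otimes_{R_0}k)\leq 1$, and set
$$
r:=\sup_j\{\reg (\Ext^j_R(M,N))+j\}.
$$
Then $r=\reg (N)+\delta (R)-\delta (M)$ in each of the following cases:

i) $\reg_R(M,k)$ or $\reg_R(k,N)$ is finite,

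ii) $r$ is finite, and $R_0$ is a discrete valuation ring or $R$ is a complete intersection.

In particular, if $R$ satisfies the conditions of Theorem \ref{finite}, then
$$
r=\reg (N)+\max_\mu\{\pd M_\mu-\mu\}.
$$
\end{thm}

{\it Proof.} For a finitely generated graded module $W$, one has $H^p_\im(W)=0$ when $p>\dim (W\otimes_{R_0}k)$ (see \cite[\S 3]{Ch}). The modules $\Ext^j_R(M,N)$ are supported in the support of $M\otimes_RN$, so their local cohomology vanishes for $p\geq 2$. Hence (\ref{ss}) reduces to exact sequences
$$
0\to H^1_\im(\Ext^{i-1}_R(M,N))\to H^i_\im(M,N)\to H^0_\im(\Ext^i_R(M,N))\to 0.
$$
It follows that $r=\reg_R(M,N)$. We conclude by Theorems \ref{formula}, \ref{finite} and \ref{dvr}, and Corollary \ref{ci}.\fini

\begin{thebibliography}{BCV}

\bibitem[AY]{AY} T. Araya, Y. Yoshino, {\it Remarks on a depth formula, a grade inequality and a conjecture of Auslander}, Comm. Algebra {\bf 26} (1998), 3793--3806.

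\bibitem[AP]{AP} L. L. Avramov, I. Peeva, {\it Finite regularity and Koszul algebras}, Amer. J. Math. {\bf 123} (2001), 275--281.

\bibitem[BCV]{BCV} W. Bruns, A. Conca, M. Varbaro, {\it Castelnuovo-Mumford regularity and powers}, arXiv:2107.14734.

\bibitem[Ch]{Ch} M. Chardin, {\it On the behavior of Castelnuovo-Mumford regularity with respect to some functors}, arXiv:0706.2731.

\bibitem[CD]{CD} M. Chardin, K. Divaani-Aazar, {\it Generalized local cohomology and regularity of Ext modules}, J. Algebra {\bf 319} (2008), 4780--4797; arXiv:math/0701509.

\bibitem[GP]{GP} V. Gasharov, I. Peeva, {\it Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. {\bf 320} (1990), 569--580.

\bibitem[H]{H} J. Herzog, {\it Komplexe, Aufl\"osungen und Dualit\"at in der lokalen Algebra}, Habilitationsschrift, Universit\"at Regensburg, 1970.

\bibitem[HW]{HW} C. Huneke, R. Wiegand, {\it Tensor products of modules, rigidity and local cohomology}, Math. Scand. {\bf 81} (1997), 161--183.

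\bibitem[I]{I} F. Ischebeck, {\it Eine Dualit\"at zwischen den Funktoren Ext und Tor}, J. Algebra {\bf 11} (1969), 510--531.

\bibitem[JS]{JS} D. A. Jorgensen, L. M. \c Sega, {\it Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. {\bf 188} (2004), 470--490.

\bibitem[Ng]{Ng} H. D. Nguyen, {\it Regularity bounds for complexes and their homology}, arXiv:1311.2572.

\bibitem[WY]{WY} Q. Wu, B. Yi, {\it Weighted numerical homological regularities over positively graded algebras}, arXiv:2611.30476.

\end{thebibliography}

\end{document}
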